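\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sm}{\mathrm{Sm}_k}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Motivic attaching maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a smooth closed subvariety of a smooth variety $X$ over a perfect field. We show that if $X-Z$ is dense and $\A^1$-connected then, in the unstable motivic homotopy category, $X$ is obtained from $X-Z$ by attaching $Z$ along its punctured normal bundle. It follows that every algebraic cell decomposition of a smooth irreducible variety is an unstable motivic cell structure. We also prove that connected motivic spaces satisfy descent for blow-ups.
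\end{abstract}

\maketitle

\section{Introduction}

Suppose $Z$ is a closed submanifold of a manifold $X$. Let $N$ be the normal bundle, and let $N^\circ$ be the complement of its zero section. A tubular neighborhood of $Z$ provides a homotopy pushout square
\[
\begin{CD}
N^\circ @>>> Z\\
@VVV @VVV\\
X-Z @>>> X.
\end{CD}
\]
Handle decompositions and surgery both rest on this square. Algebraic varieties do not have tubular neighborhoods, and what motivic homotopy theory offers instead is the purity theorem $X/(X-Z)\simeq \Th N$ \cite[Thm.~3.2.23]{MV}. Purity says that the two horizontal maps have the same cofiber, but it does not supply the left vertical map. Dugger and Isaksen identify the absence of such attaching maps as the obstacle to turning a decomposition of a variety into affine spaces into a cell structure \cite[1.1]{DI}.

This paper constructs the square in the unstable motivic homotopy category of a perfect field. The results are as follows.

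\begin{enumerate}[(1)]
\item Let $Z\subset X$ be a nowhere dense closed inclusion of smooth schemes. Every map from $X-Z$ to a connected motivic space $Y$ determines an attaching map $N^\circ\to Y$ and an equivalence
\[ Y\amalg_{X-Z}X\;\simeq\; Y\amalg_{N^\circ}Z .\]
For $Y=*$ this is the purity theorem. If $X-Z$ is $\A^1$-connected we may take $Y=X-Z$, and we obtain the square above. See Theorems~\ref{th:sp} and~\ref{th:attach}.

\item A smooth irreducible variety with an algebraic cell decomposition is a finite unstable cell complex, with one cell for each affine space in the decomposition (Theorem~\ref{th:paving}). A smooth $\A^1$-connected variety stratified by complements of hyperplane arrangements, for instance by products $\Gm^a\times\A^b$, is unstably cellular (Theorem~\ref{th:arr}).

\item Connected motivic spaces take smooth blow-up squares to pullbacks. So a blow-up square of $\A^1$-connected varieties is a homotopy pushout, without suspension, and in characteristic zero every connected motivic space satisfies cdh descent (Section~\ref{se:blowup}).
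\end{enumerate}

Nothing is assumed about fundamental groups or nilpotence, and the codimension of $Z$ is arbitrary. This matters for the applications: a smooth proper $\A^1$-connected variety of positive dimension is never $\A^1$-simply connected \cite{AM}, so for these varieties one cannot remove a suspension by appealing to a Hurewicz theorem.

\subsection{Earlier work}
Levine \cite{L} used henselizations to build punctured tubular neighborhoods for presheaves of spectra, and proved a Mayer--Vietoris theorem for them. Dubouloz, D\'eglise and {\O}stv{\ae}r \cite{DDO} develop the $\P^1$-stable theory using the six operations. Stability is important in both approaches, because it makes $\A^1$-localization preserve pullback squares. Our main task is to show that the relevant pullback square survives localization unstably.

Wendt \cite{W} studied the cell structures that come from Bia{\l}ynicki-Birula decompositions, and Voelkel \cite{Vo} studied those of spherical varieties, stably or after suspension. Morel and Sawant \cite{MS} associate cellular chain complexes to stratified varieties; this uses only the cofibers provided by purity. Morel and Voevodsky proved that a blow-up square is a pushout after one simplicial suspension, and asked whether the suspension is needed \cite[Prop.~3.2.29, Rem.~3.2.30]{MV}. The same suspension appears in Voevodsky's comparison of the Nisnevich and cdh homotopy categories \cite{V}.

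Several of our tools are borrowed. The use of henselizations is Levine's. The passage from the linear case to the general one is the deformation argument of \cite{MV}, in the axiomatic form used by Hoyois \cite{H}. Lemma~\ref{le:generic} is a version of Gabber's argument \cite{CHK}, applied to motivic spaces as in \cite{M}. The case $c=1$ of Proposition~\ref{pr:linear} is close in spirit to Bachmann's comparison of algebraic loop groups \cite{B}.

\subsection{Connected versus non-connected}
Some connectivity hypothesis is necessary. Both the attaching square and the blow-up square fail for a point in an abelian surface (Example~\ref{ex:abelian}). Also, tori of rank at least two are not unstably cellular (Proposition~\ref{pr:tori}), as was suspected in \cite[Ex.~3.5]{DI}. We do not determine whether every $\A^1$-connected, stably cellular, smooth variety is unstably cellular; our results need a stratification.

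\subsection{Background}
We use the language of $\infty$-categories, so all limits and colimits are homotopy limits and colimits. The ground field $k$ is perfect, and $\Sm$ is the category of smooth separated $k$-schemes of finite type. The main theorems use only foundational material from \cite{MV}.

\section{Connected motivic spaces}

A \emph{sheaf} is a Nisnevich sheaf of spaces, on $\Sm$ unless we say otherwise. We evaluate sheaves on limits of smooth schemes with affine \'etale transition maps by taking colimits. A \emph{henselian scheme} will mean the henselization of a smooth scheme at a point. The values of a sheaf on henselian schemes are its \emph{stalks}. Stalks detect equivalences, and they commute with colimits and finite limits.

A \emph{motivic space} is an $\A^1$-invariant sheaf. These form a category $\cH(k)$, and we write $L$ for the localization functor from sheaves to $\cH(k)$. An \emph{$\A^1$-equivalence} is a map inverted by $L$. Recall that $L$ preserves finite products, and that $F\to LF$ is surjective on $\pi_0$ of stalks \cite[Cor.~2.3.22]{MV}. We often write $X$ for $LX$ when $X$ is a scheme. For a motivic space $Y$ and a smooth scheme $V$, the motivic space $T\mapsto Y(T\times V)$ is denoted $Y^V$.

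A \emph{neighborhood} of a closed subscheme $Z\subset X$ is an \'etale map $X'\to X$ which is an isomorphism over $Z$. For any sheaf $F$ we then have
\[ F(X)\simeq F(X')\times_{F(X'-Z)}F(X-Z). \]
We call this property \emph{excision}. It passes to limits of neighborhoods.

\begin{defn}
A sheaf is \emph{connected} if all its stalks are nonempty and connected. A smooth scheme $X$ is \emph{$\A^1$-connected} if $LX$ is connected.
\end{defn}

A connected sheaf has a $k$-point, unique up to homotopy, and we use it as a basepoint. A section of a pointed sheaf is \emph{null} if it is homotopic to the constant section at the basepoint.

\begin{lemma}\label{le:generic}
Let $P$ be a pointed motivic space and $\Spec R$ a henselian scheme. Let $x\in R$ be either $1$ or a member of a regular system of parameters. If a section $y\in P(R[1/x])$ is null over the fraction field of $R$, then it is null.
\end{lemma}

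\begin{proof}
The section $y$ is null over $R[1/xg]$ for some nonzero $g\in R$. When $x\neq1$ we may assume that $x$ does not divide $g$. If $g$ is then a unit there is nothing to prove, so assume it is not.

Since $k$ is perfect, $R$ contains a copy $K\supset k$ of its residue field, and $R$ is the henselization of $K[t_1,\dots,t_n]$ at the origin. When $x\ne1$ we take $t_1=x$, and in that case $n\geq2$. Substitutions $t_i\mapsto t_i+t_n^{e_i}$, applied to the variables other than $x$ and $t_n$, arrange that $g(0,\dots,0,t_n)\neq0$. Let $R'\subset R$ be the henselization of $K[t_1,\dots,t_{n-1}]$; it contains $x$. By Weierstrass preparation for henselian rings, we may take $g$ to be a monic polynomial in $R'[t_n]$ which reduces to a power of $t_n$. Then $R'[t_n]/g\to R/g$ is an isomorphism.

Put $S=\Spec R'[1/x]$, and let $H\subset\A^1_S$ be the zero locus of $g$. It is finite over $S$, hence closed in $\P^1_S$, and $\Spec R[1/x]\to\P^1_S$ is a limit of neighborhoods of $H$. By excision, $y$ can be glued to the constant section on $\P^1_S-H$ to give $\bar y\in P(\P^1_S)$. This section is null at $\infty$. Homotopy invariance on $\P^1_S-0$ shows that it is null at $1$, and homotopy invariance on $\A^1_S$ then shows that it is null on $\A^1_S$. Hence its restriction $y$ is null.
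\end{proof}

\begin{cor}\label{co:conn}
Let $Y$ be a connected motivic space.
\begin{enumerate}[(a)]
\item With $R$ and $x$ as above, $Y(R[1/x])$ is connected.
\item If $U$ is dense and open in a smooth scheme $X$, then for any map $U\to Y$ the pushout $P=Y\amalg_UX$ in $\cH(k)$ is connected. In particular, if $U$ is $\A^1$-connected then so is $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate, as the spectrum of the fraction field of $R$ is a limit of spectra of finitely generated fields. For (b), every section of $P$ comes locally from $Y$ or from $X$. On each henselization of $X$ the map $X\to P$ is generically null, and therefore null. So every section of $P$ is locally null.
\end{proof}

\begin{defn}
A map of sheaves is an \emph{$\A^1$-cover} if it is surjective on $\pi_0$ of stalks and all its base changes are $\A^1$-equivalences.
\end{defn}

These maps are closed under composition and base change.

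\begin{lemma}\label{le:cover}
Let $f\colon F\to G$ be a map of pointed sheaves with fiber $\Phi$. If $G$ is connected and $L\Phi\simeq*$, then $f$ is an $\A^1$-cover.
\end{lemma}

\begin{proof}
Surjectivity is clear. Given $G'\to G$, the sheaf $G'$ is the colimit of the \v Cech nerve of $G'\times_G*\to G'$. Over each term of this nerve, $f$ pulls back to a product projection with fiber $\Phi$, which is an $\A^1$-equivalence. Colimits of sheaves commute with base change, and $\A^1$-equivalences are closed under colimits.
\end{proof}

\section{Punctured affine space and its germ}

Throughout this section $Y$ is a connected motivic space. We compare sections of $Y$ on $\A^c-0$ with germs of such sections at the origin.

For $T\in\Sm$, let $T_c$ be the pro-scheme formed by the neighborhoods of $T=T\times0$ in $T\times\A^c$. There are maps
\[ T_c\longrightarrow T_{c-1}\times\A^1\longrightarrow T\times\A^c. \]
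An expression such as $Y(T_c-T)$ denotes the filtered colimit over neighborhoods. It is a presheaf in $T$, and we write $[Y(T_c-T)]$ for the associated sheaf. The stalk at a henselian scheme $T$ is given by the same formula, where now $T_c$ is the henselization of $T\times\A^c$ at the closed point of $T\times 0$. Set
\[ E_c=[Y(T_c)],\qquad E_c^\circ=[Y(T_c-T)]. \]
Each $E_c$ is connected, and $E_0=Y$. The sheaf $E_c^\circ$ need not be connected when $c\geq2$.

\begin{lemma}\label{le:scale}
For $a\leq b$, the map $E_a\to E_b$ induced by projection has $\A^1$-contractible fiber. In particular it is an $\A^1$-cover.
\end{lemma}

\begin{proof}
Setting the last $b-a$ coordinates to zero gives a retraction $E_b\to E_a$. Multiplying those coordinates by a function $\lambda\in\cO(T)$ gives a self-map of $T_b$, and so we obtain a pointed homotopy $\A^1\times E_b\to E_b$ over $E_a$. It contracts the fiber of the retraction, and hence also the loop sheaf of that fiber. This loop sheaf is the fiber of $E_a\to E_b$. Now apply Lemma~\ref{le:cover}.
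\end{proof}

\begin{prop}\label{pr:linear}
For $c\geq1$, the restriction map $\gamma\colon Y^{\A^c-0}\to E_c^\circ$ is an $\A^1$-cover.
\end{prop}

\begin{proof}
We pass to germs in the first $c-1$ variables, and then in the last one. Write $W=T_{c-1}$ and factor $\gamma$ as
\[ Y^{\A^c-0}\xrightarrow{\ \alpha\ }[Y(W\times\A^1-T)]\xrightarrow{\ \beta\ }E_c^\circ .\]

Setting the last coordinate equal to $1$ gives a square
\[
\begin{CD}
Y^{\A^c-0} @>\alpha>> [Y(W\times\A^1-T)]\\
@VVV @VVV\\
Y @>>> E_{c-1}.
\end{CD}
\]
We claim it is a pullback. As $Y$ is connected, it is enough to compare the vertical fibers over the basepoint. Let $B$ be any neighborhood of $T$ in $T\times\A^{c-1}$, and put $B^\circ=B-T$. The scheme $B\times\A^1-T$ is covered by $B\times\Gm$ and $B^\circ\times\A^1$, so
\[ Y(B\times\A^1-T)\simeq Y(B\times\Gm)\times_{Y(B^\circ\times\Gm)}Y(B^\circ). \]
Let $Y'$ be the fiber of the map $Y^{\Gm}\to Y$ given by evaluation at $1$. The formula shows that the fiber of $Y(B\times\A^1-T)\to Y(B)$ is the fiber of $Y'(B)\to Y'(B^\circ)$. By excision this does not depend on $B$, which proves the claim. So $\alpha$ is an $\A^1$-cover by Lemma~\ref{le:scale}.

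For $\beta$, observe that when $T$ is henselian the map $T_c\to W\times\A^1$ is a limit of neighborhoods of $W\times0$. Excision gives two pullback squares with the same bottom row:
\[
\begin{CD}
[Y(W\times\A^1-T)] @>\beta>> E_c^\circ\\
@VVV @VVV\\
[Y(W\times\Gm)] @>\delta>> [Y(T_c-W)]
\end{CD}
\]
and
\[
\begin{CD}
E_{c-1}\simeq[Y(W\times\A^1)] @>>> E_c\\
@VVV @VVV\\
[Y(W\times\Gm)] @>\delta>> [Y(T_c-W)].
\end{CD}
\]
The target of $\delta$ is connected by Corollary~\ref{co:conn}(a). The fiber of $\delta$ is $\A^1$-contractible, by the second square and Lemma~\ref{le:scale}. So $\delta$ is an $\A^1$-cover by Lemma~\ref{le:cover}, and the first square shows that $\beta$ is one too.
\end{proof}

\begin{cor}\label{co:linear}
The map $LE_c\to LE_c^\circ$ is identified, by restriction to germs, with $Y\to Y^{\A^c-0}$. Moreover, the following square of sheaves is a pullback:
\[
\begin{CD}
E_c @>>> E_c^\circ\\
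@VVV @VVV\\
LE_c @>>> LE_c^\circ.
\end{CD}
\]
\end{cor}

\begin{proof}
The maps $Y\to E_c$ and $\gamma$ are $\A^1$-equivalences whose sources are motivic spaces. This gives the first statement.

For the second, consider the comparison map $E_c\to LE_c\times_{LE_c^\circ}E_c^\circ$ as a map over $E_c^\circ$. Since $\gamma$ is surjective on $\pi_0$ of stalks, it suffices to check that this becomes an equivalence after base change along $\gamma$. The source becomes $Y^{\A^c}\simeq Y$, by excision. The target becomes $LE_c$, because $Y^{\A^c-0}\to LE_c^\circ$ is an equivalence. The resulting map is the equivalence $Y\to LE_c$.
\end{proof}

\begin{remark}\label{re:Gm}
The sheaf $E_1^\circ$ is connected, and so $Y^{\Gm}\simeq LE_1^\circ$ is connected. This fact is due to Morel. We will use it in Section~\ref{se:cells}.
\end{remark}

\section{Attaching maps}

A \emph{pair} $(X,Z)$ consists of a scheme $X\in\Sm$ and a smooth, closed, nowhere dense subscheme $Z$. We write $N$ for its normal bundle and $N^\circ=N-Z$. A \emph{map of pairs} $(X',Z')\to(X,Z)$ is a morphism $f\colon X'\to X$ such that $f^{-1}(Z)=Z'$ as schemes. It induces a map of punctured normal bundles. We will prove the following results.

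\begin{thm}\label{th:sp}
For every connected motivic space $Y$ and every pair $(X,Z)$ there is a pullback square of spaces
\[
\begin{CD}
Y(X) @>>> Y(X-Z)\\
@VVV @VV{\spe}V\\
Y(Z) @>>> Y(N^\circ),
\end{CD}
\]
in which the unlabelled maps are induced by the inclusions and the projection. The square is functorial in $Y$ and in the pair.
\end{thm}

We call $\spe$ the \emph{specialization map}.

\begin{thm}\label{th:attach}
Let $(X,Z)$ be a pair, and let $u\colon X-Z\to Y$ be a map to a connected motivic space. Using $\spe(u)\colon N^\circ\to Y$ as attaching map, there is an equivalence
\[ Y\amalg_{X-Z}X\simeq Y\amalg_{N^\circ}Z \]
in $\cH(k)$, compatible with the maps from $Y$ and from $Z$. In particular, if $X-Z$ is $\A^1$-connected then there is a map $N^\circ\to X-Z$ in $\cH(k)$ such that
\[ X\simeq (X-Z)\amalg_{N^\circ}Z. \]
\end{thm}

\subsection{Sheaves on pairs}
The previous section treats trivial vector bundles. To remove the coordinates we work with sheaves on the category of all pairs, where the covers of $(X,Z)$ are the Nisnevich covers of $X$. The stalks of such a sheaf are its values on henselizations of pairs. Each of these either has $Z=\emptyset$ or is isomorphic to $(T_c,T)$, for some henselian $T$ and some $c\geq1$.

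Call a sheaf $F$ on pairs \emph{local} if it satisfies two conditions:
\begin{enumerate}[(1)]
\item $F(X,\emptyset)\simeq*$ for all $X$;
\item $F(X,Z)\to F(X\times\A^1,Z\times\A^1)$ is always an equivalence.
\end{enumerate}
The inclusion of local sheaves has a left adjoint $\ell$. It is the localization at the maps $\emptyset\to(X,\emptyset)$ and $(X\times\A^1,Z\times\A^1)\to(X,Z)$. By (1) and excision, the value of a local sheaf does not change when $X$ is replaced by a neighborhood of $Z$.

For a sheaf $F$ on pairs and $c\geq 1$, let $r_cF$ be the sheaf $[F(T_c,T)]$ on $\Sm$.

\begin{lemma}\label{le:r}
The map $r_cF\to r_c\ell F$ identifies $r_c\ell F$ with $Lr_cF$, and
\[ (r_c\ell F)(T)\simeq(\ell F)(T\times\A^c,T). \]
\end{lemma}

\begin{proof}
The displayed formula holds because $\ell F$ inverts neighborhoods. It shows that $r_c\ell F$ is a motivic space. It remains to check that $r_c$ takes the maps inverted by $\ell$ to $\A^1$-equivalences.

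The stalks of $r_cF$ are stalks of $F$, so $r_c$ preserves colimits and finite products. We therefore need only consider the generating maps. We have $r_c(X,\emptyset)=\emptyset$, since a pair with nonempty $Z$ admits no map to $(X,\emptyset)$. The sheaf represented by $(X\times\A^1,Z\times\A^1)$ is the product of $(X,Z)$ with the sheaf $(X',Z')\mapsto\cO(X')$. The functor $r_c$ takes this last sheaf to $[\cO(T_c)]$, which is contracted by scalar multiplication.
\end{proof}

Let $D\to\A^1$ be the deformation of $X$ to the normal bundle of $Z$. Its fibers over $1$ and $0$ give natural maps of pairs
\[ (X,Z)\longrightarrow(D,Z\times\A^1)\longleftarrow(N,Z). \]

\begin{lemma}\label{le:deform}
A local sheaf takes both of these maps to equivalences.
\end{lemma}

\begin{proof}
The schemes $D$ and $N$ are compatible with \'etale base change in $X$. So the three values, regarded as functors of $(X,Z)$, satisfy Zariski descent and invert neighborhoods. We may thus assume that $Z$ is the preimage of a linear subspace under an \'etale map from $X$ to affine space. In this case $Z$ has a common neighborhood in $X$ and in $Z\times\A^c$ \cite[proof of Lem.~3.2.28]{MV}, so we may assume $X=Z\times\A^c$. Then $(D,Z\times\A^1)$ is the product of $(X,Z)$ with $\A^1$, and condition (2) applies.
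\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:sp}]
Define sheaves on pairs by
\[ F(X,Z)=Y(X),\qquad F^\circ(X,Z)=Y(X-Z). \]
Then $r_cF=E_c$ and $r_cF^\circ=E_c^\circ$. We claim that the square
\[
\begin{CD}
F @>>> F^\circ\\
@VVV @VVV\\
\ell F @>>> \ell F^\circ
\end{CD}
\]
is a pullback. At a stalk with $Z=\emptyset$, both horizontal maps are equivalences. At the stalk $(T_c,T)$, Lemma~\ref{le:r} identifies the square with a stalk of the pullback square in Corollary~\ref{co:linear}. This proves the claim.

Next we identify the bottom row. By Lemma~\ref{le:deform}, its value on $(X,Z)$ is naturally equivalent to its value on $(N,Z)$. On $(N,Z)$ the two vertical maps are equivalences. Indeed, this can be checked Zariski locally on $Z$, and for a trivial bundle it follows from Lemma~\ref{le:r} and the first statement of Corollary~\ref{co:linear}. So the bottom row is naturally equivalent to $Y(Z)\simeq Y(N)\to Y(N^\circ)$. We define $\spe$ to be the right vertical map followed by this equivalence.

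Finally, the sheaf $(X,Z)\mapsto Y(Z)$ is local, so restriction to $Z$ factors through $\ell F$. For this sheaf the zig-zag of Lemma~\ref{le:deform} is $Y(Z)\leftarrow Y(Z\times\A^1)\to Y(Z)$, which is canonically the identity. By naturality of the zig-zag, the left vertical map is identified with the restriction $Y(X)\to Y(Z)$.

All the maps used here are functorial in $Y$ and in the pair. Connectedness of $Y$ served only to show that certain of them are equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:attach}]
The first pushout is connected by Corollary~\ref{co:conn}(b). The second is connected because $N^\circ\to Z$ has local sections. It therefore suffices to compare the functors they corepresent on connected motivic spaces under $Y$.

Given $\phi\colon Y\to Y'$ with $Y'$ connected, the space of maps $Y\amalg_{X-Z}X\to Y'$ under $Y$ is the fiber of $Y'(X)\to Y'(X-Z)$ over $\phi u$. By Theorem~\ref{th:sp}, restriction to $Z$ identifies it naturally with the fiber of $Y'(Z)\to Y'(N^\circ)$ over $\spe(\phi u)\simeq\phi\circ\spe(u)$. This is the space of maps $Y\amalg_{N^\circ}Z\to Y'$ under $Y$. For the last statement, let $u$ be the identity.
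\end{proof}

\section{Cell structures on varieties}\label{se:cells}

Recall from \cite{DI} that a pointed motivic space is \emph{unstably cellular} if it lies in the closure under colimits of the spheres $S^{p,q}$, for $p\geq q\geq0$. This class is closed under retracts, by a telescope argument. By a \emph{finite unstable cell complex} we mean a space obtained from a point by attaching finitely many cones along maps from these spheres. We will use the equivalence $\A^c-0\simeq S^{2c-1,c}$ \cite[Ex.~2.11]{DI}. Basepoints cause no trouble for connected spaces, as any two are homotopic.

Let $X$ be smooth and irreducible. A \emph{stratification} of $X$ is a chain of nonempty open subschemes
\[ X_0\subset X_1\subset\dots\subset X_r=X. \]
Its \emph{strata} are $X_0$ and the reduced schemes $Z_i=X_i-X_{i-1}$. It is an \emph{algebraic cell decomposition} if each stratum is an affine space.

\begin{thm}\label{th:paving}
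Suppose $X$ has an algebraic cell decomposition, and let $c_i$ be the codimension of $Z_i$. Then there are cofiber sequences of pointed motivic spaces
\[ S^{2c_i-1,c_i}\longrightarrow X_{i-1}\longrightarrow X_i. \]
So $X$ is a finite unstable cell complex, built from a point by attaching one cell of dimension $(2c_i,c_i)$ for each $Z_i$.
\end{thm}

\begin{proof}
The scheme $X_0$ is contractible, so each $X_i$ is $\A^1$-connected by Corollary~\ref{co:conn}(b). The normal bundle of $Z_i$ is trivial by the Quillen--Suslin theorem. Hence $N^\circ\to Z_i$ is equivalent to $S^{2c_i-1,c_i}\to*$, and Theorem~\ref{th:attach} applies to the pair $(X_i,Z_i)$.
\end{proof}

Many natural stratifications have tori among their strata. To treat these, say that an \emph{arrangement complement} is the complement of finitely many affine hyperplanes, defined over $k$, in an affine space. The varieties $\Gm^a\times\A^b$ are examples.

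\begin{lemma}\label{le:arr}
Let $S$ be an arrangement complement.
\begin{enumerate}[(a)]
\item Every map from $S$ to a connected motivic space is null.
\item The simplicial suspension $\Sigma(S_+)$ is a finite wedge of spheres $S^{q+1,q}$.
\item Every vector bundle on $S$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction on the number of hyperplanes; they are clear for affine space. Deleting one hyperplane $H$ from the arrangement, write $S=S'-S''$ with $S''=S'\cap H$. Both $S'$ and $S''$ are complements of fewer hyperplanes, and the normal bundle of $S''$ in $S'$ is trivial.

Let $y\in Y(S)$, where $Y$ is connected. Its specialization is a map $S''\to Y^{\Gm}$, which is null by induction and Remark~\ref{re:Gm}. In particular it comes from $Y(S'')$. By Theorem~\ref{th:sp} the section $y$ extends to $S'$, and so it is null by induction. This proves (a).

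The space $\Sigma(S_+)$ is the cofiber of $S'_+\to S'/S$. The target of this map is $\Sigma(S''_+)\wedge\Gm$, which is connected, so the map is null. Therefore
\[ \Sigma(S_+)\simeq\Sigma(S'_+)\vee\bigl(\Sigma(S''_+)\wedge\Gm\bigr), \]
and (b) follows.

Vector bundles of rank $c$ on a smooth affine scheme are classified by maps to the connected motivic space $BGL_c$ \cite{AHW}. So (c) follows from (a).
\end{proof}

\begin{thm}\label{th:arr}
Suppose that all the strata of $X$ are arrangement complements. Then $X/X_0$ is a finite unstable cell complex, and $\Sigma(X_+)$ is unstably cellular. If $X$ is $\A^1$-connected then it is a retract of $X/X_0$, and so $X$ itself is unstably cellular.
\end{thm}

\begin{proof}
Assume inductively that $Y=X_{i-1}/X_0$ is a finite unstable cell complex. It is connected by Corollary~\ref{co:conn}(b). Write $Z=Z_i$, let $c$ be its codimension, and put $V=\A^c-0$. Theorem~\ref{th:attach} and Lemma~\ref{le:arr}(c) give
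\[ X_i/X_0\simeq Y\amalg_{Z\times V}Z. \]

If $c=1$ then $Z\times V$ is an arrangement complement, so the attaching map is null. Hence $X_i/X_0\simeq Y\vee(\Sigma(Z_+)\wedge\Gm)$, which is a finite unstable cell complex by Lemma~\ref{le:arr}(b).

If $c\geq2$, choose a rational point $v$ of $V$. The attaching map is null on $Z\times v$, and a null-homotopy factors it through a pointed map $Z_+\wedge V\to Y$. The pushout of
\[ Z_+\wedge V\longleftarrow Z\times V\longrightarrow Z \]
is $Z/Z=*$, so $X_i/X_0$ is the cofiber of $Z_+\wedge V\to Y$. But $Z_+\wedge V\simeq\Sigma(Z_+)\wedge S^{2c-2,c}$ is a finite wedge of spheres. This completes the induction.

The space $\Sigma(X_+)$ is the cofiber of a map $X/X_0\to\Sigma(X_{0+})$, so it is unstably cellular. If $X$ is $\A^1$-connected then $X_0\to X$ is null by Lemma~\ref{le:arr}(a), and so the identity of $X$ factors through $X/X_0$.
\end{proof}

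\begin{ex}
A smooth complete toric variety is stratified by tori and contains a dense affine space. So it is unstably cellular, whether or not it is projective.

If $k$ is infinite, every smooth proper rational variety is $\A^1$-connected: its generic point is joined to a $k$-point by a rational curve, and Lemma~\ref{le:generic} applies. The moduli space $\overline M_{0,n}$ is stratified by products of the arrangement complements $M_{0,m}$, and so it is unstably cellular. If $k$ is algebraically closed, the same holds for any smooth complete irreducible variety on which a connected solvable linear group has finitely many orbits, since each orbit has the form $\Gm^a\times\A^b$. This includes all smooth complete spherical varieties.
\end{ex}

The strata in Theorem~\ref{th:arr} need not be unstably cellular themselves. In particular, the connectivity hypothesis in its last statement cannot be dropped.

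\begin{prop}\label{pr:tori}
For $n\geq2$, the torus $\Gm^n$ is not unstably cellular.
\end{prop}

\begin{proof}
Let $F\subset\Gm^n$ be the subsheaf of those maps $T\to\Gm^n$ whose image has closure of dimension at most one. Every map $T\times\A^1\to\Gm^n$ factors through $T$, so $F$ and $\Gm^n$ are motivic spaces. The class of pointed motivic spaces $P$ for which $\Map_*(P,F)\to\Map_*(P,\Gm^n)$ is an equivalence is closed under colimits.

This class contains the spheres. Indeed, a pointed map $S^{p,q}\to\Gm^n$ is constant if $p>q$. It is also constant if $p=q\geq2$, because a map $\Gm^q\to\Gm^n$ is determined by its restrictions to the factors. In the remaining cases the source has dimension at most one. But the class does not contain $\Gm^n$, since the identity does not factor through $F$.
\end{proof}

\section{Blow-ups and cdh descent}\label{se:blowup}

\begin{thm}\label{th:blowup}
Let $(X,Z)$ be a pair, and let $\tilde X$ be the blow-up of $X$ along $Z$, with exceptional divisor $E$. Every connected motivic space takes the square
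\[
\begin{CD}
E @>>> \tilde X\\
@VVV @VVV\\
Z @>>> X
\end{CD}
\]
to a pullback. If $\tilde X$ is $\A^1$-connected, then the square is a pushout in $\cH(k)$.
\end{thm}

\begin{proof}
The map of pairs $(\tilde X,E)\to(X,Z)$ induces isomorphisms on the open complements and on the punctured normal bundles. For connected $Y$, the functoriality in Theorem~\ref{th:sp} gives a diagram
\[
\begin{CD}
Y(X) @>>> Y(\tilde X) @>>> Y(X-Z)\\
@VVV @VVV @VV{\spe}V\\
Y(Z) @>>> Y(E) @>>> Y(N^\circ).
\end{CD}
\]
The right square and the outer rectangle are pullbacks, and hence so is the left square.

Now suppose $\tilde X$ is $\A^1$-connected. Then $\tilde X\amalg_EZ$ is connected, because $E\to Z$ has local sections. The generic point of $X$ lifts to $\tilde X$, so $X$ is $\A^1$-connected by Lemma~\ref{le:generic}. The first statement and the Yoneda lemma now show that $\tilde X\amalg_EZ\to X$ is an equivalence.
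\end{proof}

\begin{cor}
Suppose $k$ has characteristic zero. Then every connected motivic space extends uniquely to a cdh sheaf on separated $k$-schemes of finite type, and this extension is $\A^1$-invariant. In particular, the functor from $\cH(k)$ to the cdh motivic homotopy category is fully faithful on connected objects.
\end{cor}

\begin{proof}
By \cite[Sec.~4]{V}, restriction to $\Sm$ identifies cdh sheaves with those Nisnevich sheaves which take smooth blow-up squares to pullbacks. So Theorem~\ref{th:blowup} gives the extension. The map of cdh sheaves $Y\to Y^{\A^1}$ is an equivalence on smooth schemes, and hence on all schemes. Thus connected motivic spaces are already local for the cdh motivic localization.
\end{proof}

\begin{ex}\label{ex:abelian}
Let $X$ be an abelian surface and $Z$ its origin. Every map $T\times\A^1\to X$ factors through $T$, so $X$ and all its subsheaves are motivic spaces. The constant map $N^\circ\to Z\to X$ therefore does not factor through $X-Z$ in $\cH(k)$, and there is no attaching square.

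The blow-up square is not a pushout either. If it were, the identity of $X$ would factor through the image sheaf of $\tilde X\to X$. But the blow-up has no section over the henselization at the origin. So the question in \cite[Rem.~3.2.30]{MV} has a negative answer in general, and a positive answer when the blow-up is $\A^1$-connected.
\end{ex}

Theorem~\ref{th:sp} also lets us compare two varieties one stratum at a time, even when the strata are not $\A^1$-connected. We close with an example. Let $X$ be smooth, let $H\subset X$ be a smooth divisor defined by a global function $g$, and let $C\subset H$ be a smooth closed subscheme. The \emph{affine modification} $X'$ is the complement of the strict transform of $H$ in the blow-up of $X$ along $C$. The following is a motivic analogue of a topological theorem of Kaliman and Zaidenberg \cite{KZ}; see \cite{DPO} for earlier motivic results.

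\begin{prop}
If $C\to H$ is an $\A^1$-equivalence, and if $X$ and $X'$ are $\A^1$-connected, then $X'\to X$ is an $\A^1$-equivalence.
\end{prop}

\begin{proof}
The zero scheme $H'$ of $g$ on $X'$ is an affine space bundle over $C$, so $H'\to H$ is an $\A^1$-equivalence. The map of pairs $(X',H')\to(X,H)$ is an isomorphism on open complements. On punctured normal bundles, trivialized by $g$, it is $H'\times\Gm\to H\times\Gm$. By Theorem~\ref{th:sp}, the map $Y(X)\to Y(X')$ is an equivalence for every connected motivic space $Y$. Now apply the Yoneda lemma.
\end{proof}

\begin{thebibliography}{AHW}

\bibitem[AHW]{AHW} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory, I: Vector bundles}, Duke Math. J. \textbf{166} (2017).

\bibitem[AM]{AM} A. Asok and F. Morel, \emph{Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. \textbf{227} (2011).

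\bibitem[B]{B} T. Bachmann, \emph{Affine Grassmannians in $\A^1$-homotopy theory}, Selecta Math. \textbf{25} (2019).

\bibitem[CHK]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. \textbf{16} (1997).

\bibitem[DD\O]{DDO} A. Dubouloz, F. D\'eglise and P. A. {\O}stv{\ae}r, \emph{Punctured tubular neighborhoods and stable homotopy at infinity}, arXiv:2206.01564.

\bibitem[DP\O]{DPO} A. Dubouloz, S. Pauli and P. A. {\O}stv{\ae}r, \emph{$\A^1$-contractibility of affine modifications}, Internat. J. Math. \textbf{30} (2019).

\bibitem[DI]{DI} D. Dugger and D. C. Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. \textbf{5} (2005), 615--652.

\bibitem[H]{H} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem[KZ]{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999).

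\bibitem[L]{L} M. Levine, \emph{Motivic tubular neighborhoods}, Doc. Math. \textbf{12} (2007).

\bibitem[M]{M} F. Morel, \emph{The stable $\A^1$-connectivity theorems}, $K$-Theory \textbf{35} (2005).

\bibitem[MS]{MS} F. Morel and A. Sawant, \emph{Cellular $\A^1$-homology and the motivic version of Matsumoto's theorem}, Adv. Math. \textbf{434} (2023), 109346.

\bibitem[MV]{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Vo]{Vo} K. Voelkel, \emph{Motivic cell structures for spherical varieties}, arXiv:1805.04338.

\bibitem[V]{V} V. Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[W]{W} M. Wendt, \emph{More examples of motivic cell structures}, arXiv:1012.0454.

\end{thebibliography}

\end{document}
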